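\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{mathptmx}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem{question}{Question}

\newcommand{\tuple}[1]{\langle #1 \rangle}
\newcommand{\bbn}{\mathbb{N}}
\newcommand{\supexp}{\mathrm{superexp}}
\newcommand{\Log}{\mathrm{Log}}
\newcommand{\rca}{\mathsf{RCA}_0}
\newcommand{\rcas}{\mathsf{RCA}^*_0}
\newcommand{\wkl}{\mathsf{WKL}_0}
\newcommand{\wkls}{\mathsf{WKL}^*_0}
\newcommand{\WKL}{\mathrm{WKL}}
\newcommand{\HB}{\mathrm{HB}}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\Card}{\mathrm{Card}}
\newcommand{\IS}{\mathrm{I}\Sigma}
\newcommand{\m}{\mathcal{M}}
\newcommand{\X}{\mathcal{X}}
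\newcommand{\res}{{\upharpoonright}}
\DeclareMathOperator{\lh}{lh}

\title{Categorical characterizations of the natural numbers\\ without a provability hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ko{\l}odziejczyk and Yokoyama showed that if $\wkls$ proves a second-order sentence to hold in the natural numbers, then the categoricity of that sentence implies $\Sigma^0_1$ induction. We remove the hypothesis on the sentence. Over a fixed subtheory of $\wkl$ which is $\forall\Pi^0_3$-conservative over $\rcas$, \emph{every} categorical characterization of the natural numbers by a sentence implies $\Sigma^0_1$ induction. Moreover, no $\Pi_2$-conservative extension of $\wkls$ has a provably categorical characterization.

We also show that these results are sharp in several respects. Over $\wkls$ alone, a categoricity theorem need not have $\Pi_2$ consequences beyond those of superexponentiation. Without Weak K\"onig's Lemma, there is for each $n$ a true categoricity theorem which is $\forall\Pi^0_n$-conservative over $\rcas$. This answers a question of Ko{\l}odziejczyk and Yokoyama.
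\end{abstract}

Simpson and Yokoyama \cite{SY} determined the strength of several theorems asserting that a second-order sentence characterizes $\tuple{\bbn,S,0}$. All of them turned out to imply $\rca$ over the weak base theory $\rcas$. Ko{\l}odziejczyk and Yokoyama \cite{KY} found a general reason for this. For a second-order sentence $\psi$ about structures $\tuple{A,f,c}$, with $f$ a unary function and $c$ a constant, consider the statements:
\begin{center}
\begin{tabular}{ll}
$\Card(\psi)$: & the universe of each model of $\psi$ is in bijection with $\bbn$;\\
$\Cat(\psi)$: & $\bbn\models\psi$, and each model of $\psi$ is isomorphic to $\bbn$.
\end{tabular}
\end{center}
The main theorem of \cite{KY} says that \emph{if $\wkls$ proves $\bbn\models\psi$}, then $\Card(\psi)$ implies $\rca$ over $\rcas$.

The hypothesis is a strong one. For instance, it excludes a characterization which asserts that the Ackermann function is total. Two questions remain.

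\begin{question}\label{q:all}
Does $\Cat(\psi)$ imply $\rca$ for \emph{every} $\psi$, over some base theory with the same $\Pi^0_2$ consequences as $\rcas$?
\end{question}

\begin{question}\label{q:cons}
Which $\Pi^0_2$-conservative extensions of $\rcas$ prove $\Cat(\psi)$ for some $\psi$? Can such an extension contain $\wkls$? Can it be true in $\tuple{\omega,\mathcal P(\omega)}$?
\end{question}

Question \ref{q:cons} originates in \cite[Question 5.3]{SY}, and its last part is asked in \cite{KY}. The false theory $\rcas+\neg\WKL$ is an example of such an extension \cite[Theorem 3]{KY}. In the other direction, an extension which is conservative for the larger class $\forall\Delta_0(\Sigma_1)$ cannot prove $\Cat(\psi)$ for any $\psi$ consistent with $\wkls+\supexp$ \cite[Theorem 4]{KY}.

Our main result answers Question \ref{q:all} positively.

\begin{theorem}\label{thm:main}
There is a sentence $\HB$, provable in $\rca$, such that:
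\begin{itemize}
\item[(a)] $\wkls+\HB$ is $\forall\Pi^0_3$-conservative over $\rcas$;
\item[(b)] for every second-order sentence $\psi$, the statement ``$\bbn\models\psi$ and $\Card(\psi)$'' implies $\rca$ over $\wkls+\HB$.
\end{itemize}
\end{theorem}

The axiom $\HB$ asserts the existence of a bound on certain halting times (Definition \ref{def:hb}). It is not needed for the following consequence of the proof, which settles Question \ref{q:cons} for all theories containing Weak K\"onig's Lemma.

\begin{theorem}\label{thm:pi2}
Let $T\supseteq\wkls$ be a consistent theory which, for some $\psi$, proves $\bbn\models\psi$ and $\Card(\psi)$. Then $T$ is not $\Pi_2$-conservative over $\rcas$, nor over $\rcas+\gamma$ for any $\Pi_2$ theorem $\gamma$ of $T$.
\end{theorem}

If the base theory is to remain $\rcas$, then some hypothesis on $\psi$ is necessary, but provability can be relaxed to conservativity. The main theorem of \cite{KY} is the case $T=\wkls$ of the next result.

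\begin{theorem}\label{thm:base}
Let $T\supseteq\wkls$ be conservative over $\rcas$ for first-order $\forall\Delta_0(\Sigma_1)$ sentences. If $T$ proves $\bbn\models\psi$, then $\Card(\psi)$ implies $\rca$ over $\rcas$.
\end{theorem}

One would most like to have Theorem \ref{thm:main}(b) over $\wkls$ itself. That statement is false. In fact, no base theory for which (b) holds is even $\Sigma_3$-conservative over $\rcas$ (Proposition \ref{prop:base}). Furthermore, the extra strength guaranteed by Theorem \ref{thm:pi2} can fall far short of primitive recursion.

\begin{theorem}\label{thm:supexp}
There is a sentence $\psi$ such that $\rca$ proves $\Cat(\psi)$ and every $\forall\Pi^0_2$ consequence of $\wkls+\Cat(\psi)$ is provable in $\rcas+\supexp$.
\end{theorem}

Finally, the assumption $T\supseteq\wkls$ in Theorem \ref{thm:pi2} cannot be replaced by the truth of $T$. The last part of Question \ref{q:cons} has a positive answer at every level of the arithmetical hierarchy.

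\begin{theorem}\label{thm:true}
For every $n\ge1$ there is a sentence $\psi$ such that $\rcas+\Cat(\psi)$ is true and $\forall\Pi^0_n$-conservative over $\rcas$.
\end{theorem}

Our main tool is a translation of arbitrary statements about a model of $\wkls$ into statements about a proper $\Sigma^0_1$-definable cut. Transfer between a model and such a cut was proved for Ramsey's theorem in \cite{KKY}, and for a class of similar statements in \cite{FKK}. The closest precedent is the isomorphism theorem of Fiori-Carones, Ko{\l}odziejczyk, Wong and Yokoyama \cite{FKWY}, which collapses the analytic hierarchy in $\wkls+\neg\IS^0_1$. From their back-and-forth argument we take the idea of coding bounded facts along a short cofinal sequence, and of realizing the codes by collection and by WKL. We turn this into a translation that is uniform across different first-order universes, which lets us compare a model with its own cuts. The axiom $\HB$ is modelled on the condition, used by Lessan and by Dimitracopoulos and Paris \cite{DP} to obtain self-embeddings, that the $\Sigma_1$-definable elements be bounded. For self-embeddings of second-order models, see \cite{Tan,Bah}.

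Section \ref{sec:prelim} collects the known results we use, and Section \ref{sec:red} constructs the translation. Theorems \ref{thm:main}--\ref{thm:base} are proved in Section \ref{sec:general}, Theorem \ref{thm:supexp} in Section \ref{sec:wkl}, and Theorem \ref{thm:true} in Section \ref{sec:true}.

\section{Preliminaries}\label{sec:prelim}

Our general references are \cite{Sim} and \cite{HP}. The theory $\rcas$ consists of basic axioms, $\Delta^0_1$ comprehension, $\Delta^0_0$ induction and $\exp$. It proves $\Sigma^0_1$ collection. Adding WKL gives $\wkls$, and adding $\IS^0_1$ gives $\rca$. These theories are finitely axiomatizable. Their language is denoted by $L_2$.

Formula classes written without the superscript $0$ are first-order, so $\IS_1$ is induction for $\Sigma_1$ formulas with number parameters only. The class $\Delta_0(\Sigma_1)$ is generated from $\Sigma_1$ by connectives and bounded quantifiers, and $\forall\Gamma$ is the class of universal closures of formulas from $\Gamma$. A \emph{bounded formula} may contain set variables and symbols for elementary functions. Induction and comprehension for such formulas are available in $\rcas$. We code sequences so that the code of a nonempty sequence exceeds its length, its entries and the codes of its proper initial segments, and we code pairs so that $\tuple{i,j}\ge i,j$.

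We put $\supexp(0)=1$ and $\supexp(x+1)=2^{\supexp(x)}$. The domain of this function is $\Log^*$, the axiom $\supexp$ says that it is total, and $\log^*q$, for $q\ge1$, is the largest $x$ with $\supexp(x)\le q$.

Let $\m=\tuple{M,\X}\models\rcas$. A \emph{cut} is a nonempty initial segment of $M$ with no greatest element, and $\omega$ is the standard cut. For $Y\subseteq M$, we write $\sup Y$ for the downward closure of $Y$. For a cut $I$, let $\X_I=\{X\cap I:X\in\X\}$. Bounded members of $\X$ are coded by numbers, so for proper $I$ the family $\X_I$ depends only on $M$ and $I$. We write $I\models\sigma$ for $\tuple{I,\X_I}\models\sigma$.

\begin{definition}
An \emph{inner cut} is a proper $\Sigma^0_1$-definable cut closed under $\exp$. For an $L_2$ sentence $\sigma$, we let $\Diamond\sigma$ be the $L_2$ sentence, written with a universal $\Sigma^0_1$ formula, which says that some inner cut satisfies $\sigma$.
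\end{definition}

We use the following facts about models $\m$ of $\rcas$.
\begin{itemize}
\item[(F1)] Every proper cut closed under $\exp$ satisfies $\wkls$. If $\m$ is countable, then $\X$ can be enlarged to give a model of $\wkls$ \cite[Theorems 4.8 and 4.6]{SS}.
\item[(F2)] If $I$ is a proper $\Sigma^0_1$-definable cut and both $P\subseteq I$ and $I\setminus P$ are $\Sigma^0_1$-definable, then $P\in\X_I$ \cite[Proposition 4]{CM}.
\item[(F3)] If $\IS^0_1$ fails, then there is an inner cut. If $\IS_1$ fails, then there is a $\Sigma_1$-definable one \cite[Lemma 9 and the remark after it]{KY}.
\item[(F4)] There is a second-order sentence $\xi$, independent of $\m$, whose models in $\m$, together with their subsets in $\X$, are up to isomorphism exactly the $\Sigma^0_1$-definable cuts $\tuple{J,S,0}$ together with $\X_J$. According to $\m$, a model corresponding to $J$ is isomorphic to $\bbn$ if $J=M$, and is not in bijection with $\bbn$ otherwise. If $J$ is closed under $\exp$, then such a model satisfies a second-order sentence $\psi$ if and only if $J\models$ ``$\bbn\models\psi$'' \cite[Lemmas 5 and 7, and Section 3]{KY}.
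\end{itemize}

The next lemma restates the method of \cite{KY} in our notation.

\begin{lemma}\label{lem:dict}
(a) For every $\psi$, $\rcas$ proves $\Card(\psi)\to\neg\Diamond(\bbn\models\psi)$.

(b) For every $L_2$ sentence $\sigma$ there is a second-order sentence $\psi_\sigma$ such that $\rcas$ proves
\[(\bbn\models\psi_\sigma)\leftrightarrow\sigma,\qquad \Card(\psi_\sigma)\leftrightarrow\neg\Diamond\sigma,\qquad \Cat(\psi_\sigma)\leftrightarrow(\sigma\wedge\neg\Diamond\sigma).\]
\end{lemma}

\begin{proof}
Part (a) is contained in (F4). For (b), let $\psi_\sigma$ say that $\xi$ holds, and that there are an addition, a multiplication and an ordering which obey the usual recursions with respect to $c,f$ and make $\mathrm I\Delta_0+\exp+\sigma$ true. In a model of $\xi$ corresponding to $J$, induction for sets shows that these can only be the usual $+,\cdot,\le$ on $J$. So the models of $\psi_\sigma$ correspond exactly to the $\Sigma^0_1$-definable cuts that are closed under $\exp$ and satisfy $\sigma$. The equivalences follow by (F4).
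\end{proof}

\section{Reduction to a cut}\label{sec:red}

\begin{definition}
Let $I$ be a proper $\Sigma^0_1$-definable cut in $\m\models\rcas$. A \emph{ladder on $I$} is an unbounded set $\{a_i:i\in I\}\in\X$ such that each $a_i$ codes a sequence of length $i+1$ which extends $a_j$ for all $j<i$.
\end{definition}

The numbers $i,a_0,\dots,a_i$ can be read off from $a_i$. Hence any bounded condition on them can be written as a bounded formula $\delta(a_i)$.

\begin{lemma}\label{lem:ladder}
Let $I$ be a proper $\Sigma^0_1$-definable cut in $\m\models\rcas$. There is a ladder on $I$ with $a_0\notin I$. For any ladder on $I$ and any bounded formula $\delta$ with parameters:
\begin{itemize}
\item[(a)] $\{i\in I:\delta(a_i)\}\in\X_I$;
\item[(b)] if for each $l\in I$ some $y\le b$ satisfies $\delta(a_j,y)$ for all $j<l$, then some $y\le b$ satisfies $\delta(a_j,y)$ for all $j\in I$.
\end{itemize}
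Moreover:
\begin{itemize}
\item[(c)] if $I$ is an inner cut, then each subset of $I$ which is $\Sigma^0_1$-definable in $\m$ is $\Sigma^0_1$-definable in $\tuple{I,\X_I}$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix any $d\in M$. For $j\in I$ let $y_j$ be the least witness to $j\in I$, and let $a_i$ code $\tuple{d+y_0,\dots,d+y_i}$. This sequence exists by collection. The set of all $a_i$ has a bounded definition. It is unbounded, because otherwise the proper cut $I$ would have a bounded definition. Taking $d\notin I$ gives $a_0\notin I$.

Part (a) follows from (F2). If the conclusion of (b) fails, then for each $y\le b$ there is an element $a_j$ of the ladder with $\neg\delta(a_j,y)$. By collection, these can all be found below some $a_l$, so the hypothesis fails too. For (c), let the subset be defined by $\exists y\,\theta(x,y)$ with $\theta$ bounded. It is the projection of $\{\tuple{x,j}\in I:\exists y\le a_j\,\theta(x,y)\}$, which is in $\X_I$ by (a).
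\end{proof}

In the following lemma, it is essential that $\delta$ and $\varphi^*$ depend only on $\varphi$.

\begin{lemma}\label{lem:red}
For every $L_2$ formula $\varphi(\bar x,\bar X)$ there are a bounded formula $\delta(u,\bar x,\bar X)$ and an $L_2$ formula $\varphi^*(P)$, with no other free variables, such that the following holds. If $\m\models\wkls$, $I$ is an inner cut of $\m$, and $\{a_i:i\in I\}$ is a ladder on $I$, then for all $\bar x,\bar X$ in $\m$,
\[\m\models\varphi(\bar x,\bar X)\quad\text{iff}\quad I\models\varphi^*\bigl(\{i\in I:\delta(a_i,\bar x,\bar X)\}\bigr).\]
\end{lemma}

\begin{proof}
We use induction on $\varphi$, and suppress $\bar x,\bar X$. For atomic $\varphi$, let $\delta$ be $\varphi$ and let $\varphi^*(P)$ be $0\in P$. For a negation, keep $\delta$ and negate $\varphi^*$. For a conjunction, use the set
\[\{2i:i\in I\wedge\delta_0(a_i)\}\cup\{2i+1:i\in I\wedge\delta_1(a_i)\},\]
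which has the required form, and apply $\varphi_0^*$ and $\varphi_1^*$ to its two halves.

For the quantifier steps, let $Z\res l$ be the characteristic string of $Z\cap[0,l)$. If $Z\in\X_I$ and $l\in I$, then $Z\res l\in I$, because $I$ is closed under $\exp$.

\emph{Number quantifier.} Suppose that $\delta(u,y)$ and $\varphi^*$ work for $\varphi(y)$. Put $P_y=\{j\in I:\delta(a_j,y)\}$. Let $Q$ consist of the pairs $\tuple{i,s}\in I$ such that $s$ is a binary string and
\[\exists y\le a_i\ \forall j<\lh(s)\ \bigl(s(j)=1\leftrightarrow\delta(a_j,y)\bigr).\]
Since $i,\lh(s)\le\tuple{i,s}$, we have $Q=\{k\in I:\delta'(a_k)\}$ for a bounded formula $\delta'$ obtained from $\delta$. For $i\in I$ and $Z\in\X_I$,
\[Z=P_y\text{ for some }y\le a_i\quad\text{iff}\quad\tuple{i,Z\res l}\in Q\text{ for all }l\in I.\]
The implication from left to right is clear. For the converse, write $Z=Z'\cap I$ with $Z'\in\X$, and apply Lemma \ref{lem:ladder}(b) to the condition $j\in Z'\leftrightarrow\delta(a_j,y)$. Every $P_y$ is in $\X_I$ and the ladder is unbounded. Therefore $\m\models\exists y\,\varphi(y)$ if and only if
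\[I\models\exists i\,\exists Z\,\bigl(\forall l\ \tuple{i,Z\res l}\in Q\ \wedge\ \varphi^*(Z)\bigr).\]

\emph{Set quantifier.} Suppose that $\delta(u,Y)$ and $\varphi^*$ work for $\varphi(Y)$, and put $P_Y=\{j\in I:\delta(a_j,Y)\}$. There is a term $t(u)\ge u$, monotone in $u$ and possibly involving $\bar x$, such that $\delta(u,Y)$ depends on $Y$ only through $Y\res t(u)$. So $\delta(u,w)$ makes sense for binary strings $w$ of length at least $t(u)$. Let $Q$ consist of the binary strings $s\in I$ for which there is a binary string $w$ of length $t(a_{\lh(s)})$ with
\[\forall j<\lh(s)\ \bigl(s(j)=1\leftrightarrow\delta(a_j,w)\bigr).\]
Again $Q$ has the required form. We claim that for $Z\in\X_I$,
\[Z=P_Y\text{ for some }Y\in\X\quad\text{iff}\quad Z\res l\in Q\text{ for all }l\in I.\]
Only the implication from right to left needs proof. Write $Z=Z'\cap I$ with $Z'\in\X$. Consider the tree of binary strings $w\in M$ such that $j\in Z'\leftrightarrow\delta(a_j,w)$ holds for every ladder element $a_j$ with $t(a_j)\le\lh(w)$. This tree has a bounded definition from $Z'$ and the ladder. Given $k\in M$, choose $l\in I$ with $a_l>k$. The first $k$ bits of a witness to $Z\res l\in Q$ form a node of the tree. By WKL, the tree has a path $Y\in\X$, and then $P_Y=Z$. This proves the claim. It follows that $\m\models\exists Y\,\varphi(Y)$ if and only if $I\models\exists Z\,(\forall l\ Z\res l\in Q\wedge\varphi^*(Z))$.
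\end{proof}

\begin{corollary}\label{cor:def}
For every $L_2$ formula $C(x)$ there is an $L_2$ formula $\widehat C(x,R)$ with the following property. For each inner cut $I$ of a model $\m\models\wkls$ there is $R\in\X_I$ such that, for all $x\in I$, $\m\models C(x)$ iff $I\models\widehat C(x,R)$.
\end{corollary}

\begin{proof}
Take $\delta$ and $C^*$ from Lemma \ref{lem:red}. Let $R=\{\tuple{x,i}\in I:\delta(a_i,x)\}$, and let $\widehat C(x,R)$ say that $C^*$ holds of the $x$-th column of $R$.
\end{proof}

It is known from \cite{FKWY} that set quantifiers can be eliminated in $\wkls+\neg\IS_1$. Lemma \ref{lem:red} also gives control over the number quantifiers.

\begin{corollary}\label{cor:collapse}
For every $L_2$ sentence $\sigma$ there is a first-order $\forall\Delta_0(\Sigma_1)$ sentence which is equivalent in $\wkls$ to $\IS_1\vee\sigma$.
\end{corollary}

\begin{proof}
Take $\delta$ and $\sigma^*$ from Lemma \ref{lem:red}, and let $W_e$ be the $e$-th $\Sigma_1$-definable set. The sentence says, for all $e,b,d,z$:
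\begin{quote}
if $d=2^b$, the set $I=\{x<b:x\in W_e\}$ is a cut closed under $\exp$, and $z$ codes a set whose intersection with $I$ is $P=\{i\in I:\delta(a_i)\}$, then $I\models\sigma^*(P)$.
\end{quote}
Here $a_i$ is the sequence of least witnesses to $0,\dots,i\in W_e$, so $\delta(a_i)$ is a $\Sigma_1$ property of $i$ and $e$. Quantifiers over $I$ are bounded by $b$, and quantifiers over $\X_I$ become quantifiers over codes below $d$. So the sentence is $\forall\Delta_0(\Sigma_1)$. Under $\IS_1$ it holds vacuously. Otherwise it is equivalent to $\sigma$, by (F3) and Lemma \ref{lem:red}.
\end{proof}

\section{Characterizations: the general case}\label{sec:general}

Fix a standard numbering of Turing machine programs without input.

\begin{definition}\label{def:hb}
A cut $I$ is \emph{tame} if there is $b$ such that every program $e\in I$ that halts does so within $b$ steps. The axiom $\HB$ says: either $\IS^0_1$ holds, or there is a tame inner cut.
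\end{definition}

Halting is evaluated in the whole model, and $b$ need not be in $I$. Trivially, $\rca$ proves $\HB$.

\begin{lemma}\label{lem:reflect}
If $\m\models\wkls$ has a tame inner cut, then $\m\models\sigma\to\Diamond\sigma$ for every $L_2$ sentence $\sigma$.
\end{lemma}

\begin{proof}
Let $I$ be a tame inner cut, with bound $b$, and assume $\m\models\sigma$. Take $\delta(u)$ and $\sigma^*$ from Lemma \ref{lem:red}. Since $\sigma$ is a sentence, $\delta$ has no parameters. Fix a ladder $\{a_i:i\in I\}$ with $a_0\notin I$. We will find a copy of this ladder below $b$.

For a sequence $u$, write $u_j$ for its initial segment of length $j+1$. If $\lh(u)>i$, the \emph{$i$-record} of $u$ consists of the number $i$ and the three finite sets
\[\{j\le i:\delta(u_j)\},\qquad\{\tuple{j,l}:j,l\le i\wedge 2^{u_j}\le u_l\},\qquad\{j\le i:j<u_0\}.\]
For $i\in I$, let $s_i$ be the $i$-record of $a_i$. Its code is bounded by an elementary function of $i$ alone, so $s_i\in I$. Consider the program which tests $u=0,1,2,\dots$ until it finds a sequence with $i$-record $s_i$. Its index is an elementary function of $s_i$, and therefore belongs to $I$. It halts, because $a_i$ is such a sequence. By tameness, some $u\le b$ has $i$-record $s_i$. This $u$ also has $j$-record $s_j$ for each $j<i$. By Lemma \ref{lem:ladder}(b), there is a single $u\le b$ whose $i$-record is $s_i$ for all $i\in I$.

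Let $K=\sup\{u_i:i\in I\}$. This is a $\Sigma^0_1$-definable cut, and $u\notin K$. For each $j\in I$ there is $l\in I$ with $2^{a_j}\le a_l$, and hence with $2^{u_j}\le u_l$. So $K$ is an inner cut, and $K\models\wkls$ by (F1).

The set $\{u_i:i\in I\}$ is the intersection of $K$ with the set of nonempty initial segments of $u$, so it is in $\X_K$. It follows that $I$ is $\Sigma^0_1$-definable in $\tuple{K,\X_K}$. By the third set in the records, $u_0\in K\setminus I$. Thus $I$ is an inner cut of $\tuple{K,\X_K}$, and $\{u_i:i\in I\}$ is a ladder on $I$ in that model. Finally, $(\X_K)_I=\X_I$ and
\[\{i\in I:\delta(u_i)\}=\{i\in I:\delta(a_i)\}=:P.\]
Lemma \ref{lem:red} applied to $\m$ gives $I\models\sigma^*(P)$. The same lemma applied to $\tuple{K,\X_K}$ gives $K\models\sigma$.
\end{proof}

Tame cuts can be produced without disturbing a given $\Pi^0_2$ statement. For a bounded formula $\theta(y,z)$, possibly with parameters, let $F_\theta(x)$ be the least $w\ge2^x$ such that $\forall y\le x\,\exists z\le w\,\theta(y,z)$. The graph of $F_\theta$ has a bounded definition. By collection, $F_\theta$ is total if and only if $\forall y\,\exists z\,\theta$.

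\begin{lemma}\label{lem:model}
Suppose that $\rcas+\exists X\,\exists c\,\forall y\,\exists z\,\theta(y,z,c,X)$ is consistent, where $\theta$ is bounded. Then there is a model of $\wkls$ containing $X,c$ and nonstandard numbers $q,a$ in which: $\forall y\,\exists z\,\theta$ holds; every halting program $e\le q$ halts within $a$ steps; and the iterate $F_\theta^x(a)$ exists exactly for $x\in\omega$.
\end{lemma}

\begin{proof}
Take an $\omega$-saturated model $\tuple{N,\X}$ of the given theory, with witnesses $X,c$. By saturation, choose a nonstandard $a\ge c$ above the halting times of all standard programs that halt in $N$. Then choose $b$ above all $F_\theta^n(a)$ with $n\in\omega$. The cut $M=\sup\{F_\theta^n(a):n\in\omega\}$ is proper and closed under $F_\theta$. So it satisfies $\wkls$ and $\forall y\,\exists z\,\theta(y,z,c,X\cap M)$, and it contains no nonstandard iterate of $F_\theta$ at $a$.

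For each standard $q$, every program $e\le q$ that halts within $b$ steps halts within $a$ steps. By overspill for bounded formulas, this holds for some nonstandard $q\le a$. A program that halts in $M$ halts within $b$ steps, so $\tuple{M,\X_M}$ is as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For (a), take a $\forall\Pi^0_3$ sentence unprovable in $\rcas$ and apply Lemma \ref{lem:model} to its negation. In the resulting model of $\wkls$ the sentence fails and $\omega$ is a tame inner cut, so $\HB$ holds.

For (b), let $\m\models\wkls+\HB+\neg\IS^0_1$, and suppose that $\bbn\models\psi$ in $\m$. By $\HB$ there is a tame inner cut. Lemma \ref{lem:reflect} gives $\Diamond(\bbn\models\psi)$, so $\Card(\psi)$ fails by Lemma \ref{lem:dict}(a).
\end{proof}

\begin{remark}
The first-order theory $\IS_1$ proves that the halting times of the halting programs below any given number are bounded. By (F3), it implies $\HB$ over $\rcas$. So Theorem \ref{thm:main}(b) also holds over $\wkls+\IS_1$.
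\end{remark}

Without $\HB$, we still obtain a definite amount of $\Sigma^0_1$ induction.

\begin{corollary}\label{cor:ind}
For every $\psi$, $\wkls$ proves the following. Assume $\bbn\models\psi$ and $\Card(\psi)$. If $q\ge1$ and the halting times of the halting programs $e\le q$ are bounded, then $\log^*q$ belongs to every $\Sigma^0_1$-definable cut.
\end{corollary}

\begin{proof}
If $J$ is a $\Sigma^0_1$-definable cut and $\log^*q\notin J$, then $\sup\{\supexp(x):x\in J\}$ is an inner cut below $q$. It is tame, which contradicts Lemmas \ref{lem:reflect} and \ref{lem:dict}(a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pi2}]
Let $\gamma$ be $\forall y\,\exists z\,\theta$. Consider the sentence $\pi_\gamma$:
\begin{quote}
for all $q\ge1$ and all $a$, either some program $e\le q$ halts after more than $a$ steps, or $F_\theta^{\log^*q}(a)$ exists.
\end{quote}
Both alternatives are $\Sigma_1$, so $\pi_\gamma$ is $\Pi_2$. Since $T$ proves $\gamma$, it proves that $\{x:F_\theta^x(a)\text{ exists}\}$ is a cut. By Corollary \ref{cor:ind}, $T$ proves $\pi_\gamma$. On the other hand, $\rcas+\gamma$ is consistent, so Lemma \ref{lem:model} gives a model of $\rcas+\gamma+\neg\pi_\gamma$. For the statement about $\rcas$ itself, take $\gamma$ trivial.
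\end{proof}

\begin{remark}
The sentence $\pi_\gamma$ does not depend on $\psi$. For trivial $\gamma$, the model $N$ in the proof of Lemma \ref{lem:model} can be chosen to satisfy true arithmetic, and then $M$ satisfies all true $\Pi_1$ sentences. So the least witnesses for $\pi_\gamma$ have no elementary bound. Thus there is one computable function, not bounded by any elementary function, whose totality follows over $\wkls$ from every statement $\Cat(\psi)$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:base}]
Let $\sigma$ be ``$\bbn\models\psi$''. The theory $T$ proves the $\forall\Delta_0(\Sigma_1)$ sentence given for $\sigma$ by Corollary \ref{cor:collapse}, and hence so does $\rcas$. Therefore $\wkls+\neg\IS_1$ proves $\sigma$. Since $\IS_1$ proves $\supexp$, it suffices by (F1) and Lemma \ref{lem:dict}(a) to find, in each model of $\rcas+\neg\IS^0_1$, an inner cut not closed under $\supexp$.

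Let $I$ be any inner cut. If $I$ is closed under $\supexp$, take $c\notin I$ and put $b=\lfloor(\log^*c)/2\rfloor$, so that $b\notin I$. Then $\sup\{\supexp(b+i):i\in I\}$ is an inner cut which contains $2b$ but not $\supexp(2b)$.
\end{proof}

\section{Characterizations: exceptions with WKL}\label{sec:wkl}

We first show that the degree of conservativity in Theorem \ref{thm:main} is optimal.

\begin{proposition}\label{prop:base}
Let $B\supseteq\rcas$ be a theory over which $\Cat(\psi)$ implies $\rca$ for every $\psi$. Then $B$ proves $\IS^0_1\vee\WKL$, and $B$ is not $\Sigma_3$-conservative over $\rcas$.
\end{proposition}

\begin{proof}
The first claim holds because $\neg\WKL$ implies $\Cat(\psi_{\neg\WKL})$, by (F1) and Lemma \ref{lem:dict}(b); this is \cite[Theorem 3]{KY}.

For the second, let $F$ be an increasing version of the Ackermann function with a $\Delta_0$ graph and with $F(x)\ge2^x$. Let $\alpha$ say:
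\begin{quote}
$F$ is a total increasing function with $F(x)\ge2^x$, and the cut $J=\{i:F^i(0)\text{ exists}\}$ is proper and contained in every $\Sigma_1$-definable cut.
\end{quote}
Both ``$W_e$ is a cut'' and ``$J\subseteq W_e$'' are $\Pi_2$, and ``$J$ is proper'' is $\Sigma_2$. So $\alpha$ is $\Pi_3$.

Work in a model of $\rcas+\alpha$. By (F3) there is a $\Sigma_1$-definable inner cut $I$, and $J\subseteq I$. The members of $\X_I$ are coded by numbers, so by Lemma \ref{lem:ladder}(c) every $\Sigma^0_1$-definable subset of $I$ is $\Sigma_1$-definable. Hence no $\Sigma^0_1$-definable cut is properly contained in $J$. The numbers $F^i(0)$ for $i\in J$ are unbounded, as otherwise $J$ would have a bounded definition. So no inner cut $K$ is closed under $F$, since $\{i:F^i(0)\in K\}$ would then be a $\Sigma^0_1$-definable cut properly contained in $J$. Thus $\alpha$ implies both $\neg\IS^0_1$ and $\Cat(\psi_\sigma)$, where $\sigma$ is ``$F$ is total''. It follows that $B$ proves $\neg\alpha$.

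It remains to see that $\alpha$ is consistent with $\rcas$. Let $N$ be a countable nonstandard model of true arithmetic. For any nonstandard $a\in N$ there is a cut $I$ with $a\in I$ and $F(a)\notin I$ which, with its coded subsets, satisfies $\wkl$ (\cite{KP}; see also \cite[Section IX.3]{Sim}). Let $M=\sup\{F^i(0):i\in I\}$, with its coded subsets. This is a model of $\wkls$ closed under $F$, in which $J=I$ is an inner cut. By Lemma \ref{lem:ladder}(c) and $\Sigma^0_1$ induction in $I$, every $\Sigma_1$-definable cut of $M$ contains $I$. So $M\models\alpha$.
\end{proof}

That example needs a function which is not primitive recursive. For Theorem \ref{thm:supexp}, we instead place $\Log^*$ along a branch of a tree whose nodes have very different numbers of children. The branch will escape every narrow subtree, while the branches given by inner cuts will not. The pruning argument adapts a technique from set-theoretic forcing with finitely branching trees, as in Goldstern and Shelah \cite{GS}.

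Define
\[R_0=2,\qquad k_v=R_v^{\,v+1},\qquad R_{v+1}=R_v(k_v+1).\]
These functions are elementary, since $R_v\le2^{(v+2)!}$. We have $R_v>v$ and
\begin{equation}\label{eq:R}
1+\sum_{w<v}k_w\ \le\ \prod_{w<v}(k_w+1)\ \le\ R_v.
\end{equation}
Make $\bbn$ into a tree with root $0$ by letting the children of $v$ be the $k_v$ consecutive numbers starting at $1+\sum_{w<v}k_w$. Every node counts as its own ancestor and its own descendant. Children are greater than their parents, and the descendants of a node on a given level form an interval. Level $\ell$ is an interval $[m_\ell,m_{\ell+1})$, where $m_{\ell+1}$ is the first child of $m_\ell$. By (\ref{eq:R}), $m_{\ell+1}\le R_{m_\ell}$, so $\supexp$ implies that all levels exist.

For $\beta\ge1$, let $r_\beta=m_\beta+1$, the second child of $m_{\beta-1}$. The nodes $r_\beta$ are pairwise incomparable. Let $D_\beta$ be the interval of descendants of $r_\beta$ on level $2\beta$.

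\begin{definition}
A finite set $E$ is \emph{narrow} if it contains at most $R_v$ children of each node $v$. A cut $L$ \emph{lies at} $\beta$ if $D_\beta$ exists, $\min D_\beta\in L$ and $\max D_\beta\notin L$. In that case, $L$ \emph{splits} a node if the node has descendants both in $D_\beta\cap L$ and in $D_\beta\setminus L$. We call $L$ \emph{thin} if some narrow set contains every node that $L$ splits.
\end{definition}

Let $\eta$ be the sentence ``$\Log^*$ lies at some $\beta$ and is not thin''. For a cut lying at $\beta$, only narrow subsets of $[0,m_{2\beta})$ matter. These are the same in all cuts that contain $m_{2\beta}$ and are closed under $\exp$.

\begin{lemma}\label{lem:tree}
Let $\tuple{N,\X}$ be a countable model of $\rcas+\supexp$ and let $\beta\in N$ be nonstandard. There is a proper cut $M\ni\beta$, closed under $\exp$, which satisfies $\eta\wedge\neg\Diamond\eta\wedge\neg\Diamond\supexp$.
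\end{lemma}

\begin{proof}
A \emph{condition} is an $N$-finite subtree $S$ of the nodes of level at most $2\beta$, with a root $t$, such that:
\begin{itemize}
\item $t$ is a descendant of $r_\beta$ whose level is $\beta+n$ for some $n\in\omega$;
\item for some $d\in\omega$, each $v\in S$ of level less than $2\beta$ has at least $k_v/R_v^d$ children in $S$.
\end{itemize}
Write $[S]=S\cap D_\beta$ for the set of leaves. Each $v\in S$ is nonstandard, so $k_v/R_v^d\ge R_v+2$. We shrink conditions in two ways.

\emph{Escaping a narrow set $E$.} Choose a child of $t$ in $S$ which is not in $E$ and is not the least child of $t$ in $S$. Keep only its descendants. The result is a condition whose root is outside $E$, and all descendants of the new root in $D_\beta$ exceed $\min[S]$.

\emph{Taming an $N$-finite function $h\colon D_\beta\to N$.} We find a condition $S'\subseteq S$ with the same root $t$ such that:
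\begin{itemize}
\item[$(*)$] if $v<m_{2\beta}$ is not a descendant of $t$, then at most $R_v$ children of $v$ are ancestors of some $h(x)$ with $x\in[S']$.
\end{itemize}
For $x\in D_\beta$, let $g_v(x)$ be the child of $v$ that is an ancestor of $h(x)$, or a dummy value if there is none. For $s<m_{2\beta}$, let $c_s(x)=\tuple{g_v(x):v<s}$. By (\ref{eq:R}), $c_s$ takes at most $R_s$ values.

We prune $S$ level by level, from level $2\beta-1$ towards the root, so that each $c_s$ becomes constant on the remaining leaves that descend from $s$. When we reach $s$, the function $c_s$ is already constant on the remaining leaves descending from any one child $s'$ of $s$. Indeed, either $s'$ is a leaf, or $c_{s'}$ is constant there and $s<s'$. Keep a largest class of children that give the same value, and delete the other children with their descendants. This is a bounded recursion, so it can be carried out in $N$. Each surviving node $s$ keeps at least a fraction $1/R_s$ of its children, so the result $S'$ is a condition.

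To check $(*)$, fix $v$. For $x\in[S']$, let $s(x)$ be the first node on the path from $t$ to $x$ that is greater than $v$. By the pruning, $g_v(x)$ is determined by $s(x)$. Since $v$ is not on the path, $s(x)$ is either $t$ or a child of some $w<v$. By (\ref{eq:R}), there are at most $R_v$ such nodes.

\emph{The cut.} Since $N$ is countable, we can build conditions $S_0\supseteq S_1\supseteq\cdots$, with roots $t_0,t_1,\dots$, so that every narrow set is escaped and every $h$ is tamed infinitely often. We start with all descendants of $r_\beta$ up to level $2\beta$. Put
\[L=\sup\{\min[S_n]:n\in\omega\},\qquad M=\sup\{\supexp(x):x\in L\}.\]
The numbers $\min[S_n]$ increase infinitely often. So $L$ is a cut, $\max[S_n]\notin L$ for all $n$, and each $[S_n]\cap L$ is cofinal in $L$. Thus $L$ lies at $\beta$ and splits every $t_n$. By the escaping steps, $L$ is not thin. The cut $M$ is proper, is closed under $\exp$, and contains $m_{2\beta}\ge\beta$. Since $\Log^*(M)=L$, we have $M\models\eta$.

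\emph{No inner cut of $M$ satisfies $\eta$.} Suppose that $K$ does, with $L'=\Log^*(K)$ lying at $\beta'$. Since $K\ne M$, we have $L'\subsetneq L$, and so $\beta'\le\beta$.

For all large $n$, the cut $L'$ splits no descendant of $t_n$. If $\beta'\ne\beta$, this is because $r_\beta$ and $r_{\beta'}$ are incomparable. If $\beta'=\beta$, choose $n_0$ with $\min[S_{n_0}]\notin L'$. After the next escaping step, all descendants of the root in $D_\beta$ lie outside $L'$.

The cut $L'$ is defined in $M$ by a formula $\exists w\,\theta(y,w)$, with $\theta$ bounded and with parameters that come from $\tuple{N,\X}$. For $x\in D_\beta$, define in $N$
\[h(x)=\max\bigl(\{0\}\cup\{y<m_{2\beta+1}:\exists w<\supexp(x)\ \theta(y,w)\}\bigr).\]
Then $h$ is nondecreasing and maps $D_\beta\cap L$ cofinally into $L'$. Choose a large $n$ such that $S_{n+1}$ was obtained by taming $h$. Let $E$ consist of the nodes below $m_{2\beta'}$ that are ancestors of some $h(x)$ with $x\in[S_{n+1}]$ and are not descendants of $t_n$. By $(*)$, $E$ is narrow.

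Suppose that $L'$ splits $u$. The descendants of $u$ in $D_{\beta'}$ form an interval $[y_0,y_1]$ with $y_0\in L'$ and $y_1\notin L'$. Some $x\in[S_{n+1}]\cap L$ has $h(x)\ge y_0$, and $h(x)<y_1$ because $h(x)\in L'$. So $u$ is an ancestor of $h(x)$. As $u$ is not a descendant of $t_n$, we get $u\in E$. Hence $L'$ is thin, contrary to $K\models\eta$.

\emph{No inner cut of $M$ satisfies $\supexp$.} Let $K$ be an inner cut. We first show that $\beta\in K$. Otherwise, a ladder on $K$ in $M$ is contained in an $N$-finite set with at most $\beta$ elements. Applying $\log^*$, we get an $N$-finite set $Y\subseteq D_\beta$ with at most $\beta$ elements such that $Y\cap L$ is cofinal in $L$. The set of ancestors of elements of $Y$ contains every node split by $L$. It contains at most $\beta\le R_v$ children of each descendant $v$ of $r_\beta$, and at most one child of any other node. So $L$ is thin, a contradiction.

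Now if $K\models\supexp$, then $K$ contains $m_{2\beta+1}$ and $\supexp(m_{2\beta+1})$. But the latter number is not in $M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:supexp}]
Let $\sigma$ be $\IS^0_1\vee\eta$, and let $\psi$ be $\psi_\sigma$. A model of $\rca$ satisfies $\sigma$ and has no inner cuts, so $\rca$ proves $\Cat(\psi)$.

Suppose that a $\forall\Pi^0_2$ sentence is unprovable in $\rcas+\supexp$. Take a countable nonstandard model of that theory with a counterexample, that is, a number $c$ and a set $X$ having a certain $\Pi^0_1$ property. Apply Lemma \ref{lem:tree} with a nonstandard $\beta>c$. In the cut $M$, the pair $c$, $X\cap M$ is still a counterexample. Since $\IS^0_1$ implies $\supexp$, we have $M\models\wkls+\sigma+\neg\Diamond\sigma$, and so $M\models\Cat(\psi)$.
\end{proof}

\begin{remark}
Theorems \ref{thm:pi2} and \ref{thm:supexp} locate the cost of categoricity over $\wkls$ in the Grzegorczyk hierarchy: the $\Pi_2$ consequences always go beyond $\exp$, and they need not go beyond $\supexp$. We have not determined exactly which $\Pi_2$ sentences follow from every statement $\Cat(\psi)$.
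\end{remark}

\section{Characterizations: true exceptions}\label{sec:true}

To prove Theorem \ref{thm:true}, we construct a true sentence $\rho$ such that $\neg\Diamond\rho$ is partially conservative, and we characterize $\bbn$ by $\rho\vee\neg\WKL$. The construction combines Corollary \ref{cor:def} with two classical tools: consistency on a definable cut \cite{Pud}, and fixed points for partial conservativity \cite{Gua}.

Fix $n\ge1$. Let $W$ be a single sentence axiomatizing $\wkls$, including the equality axioms. Using a universal $\Sigma^0_n$ formula, choose $\tau(v)$ so that every $\forall\Pi^0_n$ sentence is equivalent in $\rcas$ to $\neg\tau(\bar s)$ for some $s\in\omega$, where $\bar s$ is the numeral for $s$. A \emph{refutation of $s$} is a cut-free derivation in two-sorted logic of the sequent $W,\tau(\bar s)\Rightarrow\emptyset$. For $s\in\omega$, a refutation exists exactly if $W+\tau(\bar s)$ is inconsistent.

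\begin{lemma}\label{lem:kappa}
There is an $L_2$ formula $\kappa(v)$ such that for all $s\in\omega$:
\begin{itemize}
\item[(a)] if $W+\tau(\bar s)$ is inconsistent, then $\kappa(\bar s)$ is false;
\item[(b)] if $\m\models W+\tau(\bar s)$, then every inner cut of $\m$ satisfies $\kappa(\bar s)$.
\end{itemize}
\end{lemma}

\begin{proof}
Call a formula \emph{relevant} if it arises from a subformula of $W$ or of $\tau$ by substituting terms for free number variables and renaming free set variables. All formulas in a refutation are relevant. There are only finitely many subformulas of $W$ and $\tau$, and $\rcas$ can evaluate terms. So there is a satisfaction formula for relevant formulas whose Tarski conditions are provable in $\rcas$. An assignment here consists of a finite sequence of numbers and a set whose columns interpret the set variables.

Let $C(x)$ say that each cut-free derivation with code at most $x$, consisting of relevant formulas, has an end-sequent true under all assignments. Proper subderivations have smaller codes, and each rule preserves truth under all assignments. So $\rcas$ proves $C(0)$ and $\forall x\,(C(x)\to C(x+1))$. In a model of $W+\tau(\bar s)$, no refutation of $s$ satisfies $C$.

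Take $\widehat C$ from Corollary \ref{cor:def}. Let $\kappa(v)$ say that for some $R$, the class $\{x:\widehat C(x,R)\}$ contains $0$, is closed under successor, and contains no refutation of $v$. Part (a) holds because such a class contains all standard numbers. For (b), given an inner cut $I$, choose $R$ so that the class is $\{x\in I:\m\models C(x)\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:true}]
By the diagonal lemma, there is an $L_2$ sentence $\rho$ which is equivalent in $\rcas$ to:
\begin{quote}
for all $p$ and $s$, if $p$ is a proof of $\neg\tau(\bar s)$ from $W+\neg\Diamond\rho$, then $\neg\kappa(s)$.
\end{quote}
Here $\rho$ occurs only through its code.

We claim that if $W+\neg\Diamond\rho$ proves $\neg\tau(\bar s)$, then so does $W$. Otherwise, let $p\in\omega$ be such a proof and let $\m\models W+\tau(\bar s)$. Each inner cut of $\m$ contains $p$ and, by Lemma \ref{lem:kappa}(b), satisfies $\kappa(\bar s)$. So each inner cut satisfies $\neg\rho$. Thus $\m\models W+\neg\Diamond\rho$, which gives $\m\models\neg\tau(\bar s)$, a contradiction.

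By the claim and Lemma \ref{lem:kappa}(a), $\rho$ is true. By the claim and (F1), $\wkls+\neg\Diamond\rho$ is $\forall\Pi^0_n$-conservative over $\rcas$.

Let $\psi$ be $\psi_\sigma$ for $\sigma=\rho\vee\neg\WKL$. All inner cuts satisfy WKL, so by Lemma \ref{lem:dict}(b), $\Cat(\psi)$ is equivalent in $\rcas$ to
\[(\rho\vee\neg\WKL)\wedge\neg\Diamond\rho.\]
This is true, since $\rho$ is true and $\omega$ has no proper cuts.

Now take a $\forall\Pi^0_n$ sentence unprovable in $\rcas$. It fails in some $\tuple{M,\X}\models\wkls+\neg\Diamond\rho$. Let $X\in\X$ be the join of the sets in a counterexample, and let $\mathcal Y\subseteq\X$ be the family of sets that are $\Delta_1$-definable from $X$. The sentence still fails in $\tuple{M,\mathcal Y}$, which is a model of $\rcas+\neg\WKL$ \cite[proof of Proposition 11]{KY}. Every inner cut of $\tuple{M,\mathcal Y}$ is an inner cut of $\tuple{M,\X}$, with the same coded subsets. Hence $\tuple{M,\mathcal Y}\models\neg\Diamond\rho$, and so $\tuple{M,\mathcal Y}\models\Cat(\psi)$.
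\end{proof}

A simpler fixed point shows that the class $\forall\Delta_0(\Sigma_1)$ in Theorem \ref{thm:base} cannot be replaced by $\forall\Pi^0_n$ for any $n$.

\begin{proposition}
For every $n\ge1$ there is a sentence $\psi$ such that $\wkls+{}$``$\bbn\models\psi$'' is true and $\forall\Pi^0_n$-conservative over $\rcas$, but $\Card(\psi)$ does not imply $\rca$ over $\rcas$.
\end{proposition}

\begin{proof}
Choose $\chi$ so that $\neg\chi$ is equivalent in $\rcas$ to:
\begin{quote}
there is a proof $p$ of $\Diamond\chi$ from $\rcas+\neg\IS^0_1$ such that $\neg\tau(s)$ holds whenever some $q<p$ is a proof of $\neg\tau(\bar s)$ from $W+\chi$.
\end{quote}
Suppose that $\Diamond\chi$ has a standard proof $p$ from $\rcas+\neg\IS^0_1$. The theory $W+\chi$ proves each of the finitely many sentences $\neg\tau(\bar s)$ concerned, so it proves $\neg\chi$. Then $W$ proves $\neg\chi$, and $\rcas$ proves $\neg\Diamond\chi$ by (F1). This contradicts the consistency of $\rcas+\neg\IS^0_1$.

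So there is no such $p$. Hence $\chi$ is true, and by Lemma \ref{lem:dict}(b), $\Card(\psi_\chi)$ is consistent with $\rcas+\neg\IS^0_1$. Finally, let $q\in\omega$ be a proof of $\neg\tau(\bar s)$ from $W+\chi$. In a model of $W+\neg\chi$, the witness $p$ is nonstandard and so exceeds $q$, which gives $\neg\tau(\bar s)$. Thus $W$ proves $\neg\tau(\bar s)$, and by (F1) the sentence $\psi=\psi_\chi$ is as required.
\end{proof}

\end{document}
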